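\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\pt}[1]{\langle #1\rangle}

\title{Sustained oscillations in ideal multicomponent distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Rosenbrock, a binary distillation column with constant
molar flows relaxes to a unique steady state. We show that this
theorem does not extend to ideal mixtures of three or more
components. For any distinct constant relative volatilities, we
construct a column with constant molar overflow and five liquid feeds
which has an unstable steady state, and another which has a periodic
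solution. For three components we prove that the steady state is
always unique, so that in the unstable columns almost no solution
converges. We also prove that global convergence does hold, for any
number of components, in rectifying and stripping columns, by means of
a relative entropy written in Underwood's variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setting}

We consider a mixture of $c\ge2$ components with constant relative
volatilities $0<\alpha_1<\dots<\alpha_c$. A composition is a point of
the simplex $\Sigma=\{x\in[0,\infty)^c:\sum_ix^i=1\}$. The vapor in
equilibrium with a liquid of composition $x$ has composition
\[
y^i(x)=\frac{\alpha_ix^i}{s(x)},\qquad s(x)=\sum_i\alpha_ix^i .
\]

A \emph{column} has $N\ge2$ stages, numbered from the bottom. Stage
$j$ holds an amount $M_j>0$ of liquid of composition $x_j$, and we
write $y_j=y(x_j)$, $s_j=s(x_j)$. It sends liquid down at rate $L_j$
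and vapor up at rate $V_j$. These rates are positive, except that
$L_1=V_N=0$. Liquid and vapor products are withdrawn at rates
$B_j,D_j\ge0$, and component $i$ is fed at rate $f_j^i\ge0$. All these
data are constant in time. With $V_0=L_{N+1}=0$, the material balance
reads
\begin{equation}\label{eq:col}
M_j\dot x_j=L_{j+1}x_{j+1}+V_{j-1}y_{j-1}
-(L_j+B_j)x_j-(V_j+D_j)y_j+f_j .
\end{equation}
The total flows are assumed to balance:
\begin{equation}\label{eq:total}
L_{j+1}+V_{j-1}+F_j=L_j+B_j+V_j+D_j,\qquad F_j:=\sum_if_j^i .
\end{equation}
Then $\Sigma^N$ is positively invariant, and it contains a steady
state by Brouwer's theorem. We also assume that $B_1>0$, that
$B_N+D_N>0$, and that every component is fed somewhere. The
\emph{eigenvalues} of a steady state are those of the linearization of
\eqref{eq:col} on the tangent space of $\Sigma^N$.

We call a column \emph{conventional} if $V_1=\dots=V_{N-1}$, the only
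products are $B_1$ and $B_N$, and $f_1=f_N=0$. This is the textbook
model with constant molar overflow: stage $1$ is a reboiler, stage $N$
is a total condenser, and the feeds are saturated liquids which enter
on the trays in between.

\begin{remark}\label{rem:M}
For $a>0$ define the $N\times N$ matrix $\cA_a$ by
\[
(\cA_au)_j=\Big(L_j+B_j+(V_j+D_j)\frac a{s_j}\Big)u_j
-L_{j+1}u_{j+1}-V_{j-1}\frac a{s_{j-1}}u_{j-1}.
\]
With $M=\operatorname{diag}(M_j)$, equation \eqref{eq:col} is
$M\dot x^i=-\cA_{\alpha_i}x^i+f^i$. The matrix $\cA_a$ is irreducible,
its off-diagonal entries are nonpositive, and its column sums are
nonnegative, the first one being positive. Hence $\cA_a^{-1}$ has
positive entries and the spectrum of $M^{-1}\cA_a$ lies in the open
right half-plane \cite[Chapter 6]{BP}. The same is true with any
positive numbers in place of the ratios $a/s_j$. In particular, every
steady state lies in the interior of $\Sigma^N$.
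\end{remark}

\subsection{The main results}

For $c=2$, Rosenbrock \cite{Ros} proved that the steady state is
unique and attracts every solution. We are concerned with the
classical question of whether an ideal multicomponent column relaxes
in the same way. The answer is negative, whatever the mixture.

\begin{theorem}\label{thm:unstable}
Let $c=3$, and let the volatilities be arbitrary. For every $k\ge1$
there is a conventional column, with five feeds and equal holdups,
having a steady state with at least $k$ eigenvalues of positive real
part.
\end{theorem}

Our second result shows that such a column has no other steady state
to go to, and that the instability is oscillatory.

\begin{theorem}\label{thm:unique}
Let $c=3$. Every column has exactly one steady state, and none of its
eigenvalues lies in $[0,\infty)$.
\end{theorem}

\begin{remark}
In the columns of Theorem~\ref{thm:unstable}, Lebesgue almost every
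solution has no limit as $t\to\infty$. Indeed, a convergent solution
tends to the unique steady state. It then eventually lies on a local
center-stable manifold \cite[Theorem III.7]{Shub}, which has positive
codimension. The preimages of this manifold under the flow at integer
times are null sets.
\end{remark}

From these two theorems we deduce the existence of sustained
oscillations.

\begin{theorem}\label{thm:periodic}
Let $c\ge3$, and let the volatilities be arbitrary. Among the
conventional columns with five feeds and equal holdups, there is one
with a linearly unstable steady state, and there is one with a
nonconstant periodic solution in the interior of $\Sigma^N$.
\end{theorem}

Thus all columns processing a given mixture are globally stable if and
only if the mixture is binary. Our last result goes in the opposite
direction. It concerns rectifying and stripping columns, which are fed
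at one end.

\begin{theorem}\label{thm:entropy}
Let $c\ge2$. Assume that $V_1=\dots=V_{N-1}$, that $B_j=D_j=0$ for
$1<j<N$, and that there is a single feed, which enters at stage $1$ or
at stage $N$. Then the steady state $x^*$ is unique, and there are
$C,\gamma>0$ such that every solution in $\Sigma^N$ satisfies
\[
|x(t)-x^*|\le Ce^{-\gamma t},\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}
The columns that we construct are very tall, and we do not determine
whether the periodic solutions are stable. We also do not decide the
stability of conventional columns with fewer than five feeds. This
includes the case of one feed on an intermediate tray.
\end{remark}

\subsection{Heuristic for the instability}

A ternary composition can be described by two numbers
$r^-\in(\alpha_1,\alpha_2)$ and $r^+\in(\alpha_2,\alpha_3)$, the zeros
of $\vp\mapsto\sum_i\alpha_ix^i/(\alpha_i-\vp)$. A perturbation of the
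net flux through the column can be described by an affine function
$W(\vp)$. In a long section of uniform composition, a slow
perturbation splits into two waves, with amplitudes $W(r^+)$ and
$W(r^-)$. For suitable flows the first wave travels up and the second
travels down.

The parts of the column below and above this section act as
mirrors. They impose conditions of the form $W(\psi)=0$ and
$W(\chi)=0$. One round trip therefore multiplies a wave by the
cross-ratio
\begin{equation}\label{eq:gain}
g=\frac{(r^+-\psi)(r^--\chi)}{(r^--\psi)(r^+-\chi)} .
\end{equation}
In the usual situation both zeros decrease with height, so that
$\chi<r^-<r^+<\psi$ and $0<g<1$. Feeds can move $\psi$ between $r^-$
and $r^+$, which makes $g$ negative. If $g<-1$, we get a delayed
negative feedback strong enough to produce growing oscillations.

The obstacle is that feeds cannot be negative, and this restricts how
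$\psi$ can move. We reach $g<-1$ with two successive feeds, working
close to the composition at which $r^-=r^+=\alpha_2$. There the
constraints no longer depend on the volatilities, which is why the
result holds for every mixture.

\subsection{Some references on distillation dynamics}

After Rosenbrock's work, uniqueness and stability were studied by
Doherty and Perkins \cite{DP}, whose results cover binary columns and
a single stage with any number of components. Rouchon and Creff
\cite{RC} found a gradient structure for a single adiabatic
stage. Thermodynamic Lyapunov functions have been applied to columns
under feedback control in \cite{CYF,FY}, and \cite{FY} points out the
lack of a general stability analysis for multicomponent columns. The
survey \cite{Sko} describes the field.

The known mechanisms of instability lie outside the model
\eqref{eq:col}. Jacobsen and Skogestad \cite{JS1,JS2} found multiple
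and unstable steady states for ideal binary mixtures, when the flows
are prescribed in mass units or are coupled to the compositions by the
energy balance. For azeotropic mixtures, multiple steady states are
analyzed in \cite{BMRM}, and limit cycles were found numerically in
\cite{LDMM}. We know of no earlier example of instability with both
constant relative volatilities and constant molar flows, and of no
earlier proof of global convergence in the setting of
Theorem~\ref{thm:entropy} for $c\ge3$.

Several of our tools are classical. The functions
$\sum_i\alpha_ix^i/(\alpha_i-\vp)$, and the change of variables of
Section~\ref{sec:entropy}, come from the steady state theory of
Underwood \cite{Und}; see also \cite{AA}. Their zeros are the Riemann
invariants of multicomponent chromatography \cite{RAA}, and the
corresponding waves in distillation are studied in
\cite{Kie}. Describing the spectrum of a long homogeneous system by
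waves reflected at its ends goes back to Kulikovskii \cite{Kul}. The
use of an entropy relative to a steady state maintained by reservoirs,
as in Section~\ref{sec:entropy}, is developed for nonlinear diffusions
in \cite{BLMV}.

\subsection{Plan of the paper}

Section~\ref{sec:unstable} constructs the unstable
columns. Section~\ref{sec:unique} establishes uniqueness for ternary
mixtures. Section~\ref{sec:periodic} combines the two with a
bifurcation argument to obtain periodic
solutions. Section~\ref{sec:entropy}, which is independent of the
others, treats rectifying and stripping columns.

\section{Proof of Theorem~\ref{thm:unstable}}\label{sec:unstable}

In this section $c=3$ and the vapor flow equals $1$. We first choose a
composition profile, and then read off the feeds which make it steady.

\subsection{Polynomial coordinates}

Let $A(\vp)=\prod_i(\vp-\alpha_i)$ and
$\Pi=\alpha_1\alpha_2\alpha_3$. For a polynomial $P$ of degree at most
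two, partial fractions give
\begin{equation}\label{eq:lagrange}
\sum_i\frac{P(\alpha_i)}{A'(\alpha_i)}=\frac{P''}2,\qquad
\sum_i\frac{P(\alpha_i)}{\alpha_iA'(\alpha_i)}=\frac{P(0)}\Pi .
\end{equation}
Call $P=(\vp-r^-)(\vp-r^+)$ \emph{admissible} if
$\alpha_1<r^-<\alpha_2<r^+<\alpha_3$. Then $P(\alpha_i)$ and
$A'(\alpha_i)$ both have the signs $+,-,+$. By \eqref{eq:lagrange},
such a $P$ defines an interior point $x$ of $\Sigma$, with
\[
s(x)=\frac\Pi{P(0)},\qquad
y^i(x)=\frac{P(\alpha_i)}{A'(\alpha_i)},\qquad
x^i=\frac{s(x)\,y^i(x)}{\alpha_i}.
\]

Suppose that two consecutive stages carry admissible polynomials
$P_j,P_{j+1}$, and that
\begin{equation}\label{eq:edge}
\vp P_j-\vt_{j+1}P_{j+1}=C
\end{equation}
for a monic cubic $C$ and a number $\vt_{j+1}>0$. Choose the liquid
flow so that $\vt_{j+1}=L_{j+1}s_{j+1}$. Evaluating \eqref{eq:edge} at
$0$ and at $\alpha_i$, we see that this flow and the net upward flux
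depend only on $C$:
\begin{equation}\label{eq:flux}
L_{j+1}=L[C]:=-\frac{C(0)}\Pi,\qquad
y_j^i-L_{j+1}x_{j+1}^i=J^i[C]:=\frac{C(\alpha_i)}{\alpha_iA'(\alpha_i)} .
\end{equation}

We write $\pt t=\alpha_2+\delta t$, with $\delta>0$ small. We shall
use four monic cubics, whose roots $\pt{t_1},\pt{t_2},\pt{t_3}$ are
given by the following table.
\[
\begin{array}{c|rrr|r|r}
 & t_1 & t_2 & t_3 & t_1+t_2+t_3 & t_1t_2t_3\\ \hline
C_1 & -3 & -1 & 1 & -3 & 3\\
C_2 & -21 & -2 & 19 & -4 & 798\\
C_3 & -20 & -19 & 34 & -5 & 12920\\
C_4 & -200 & -19 & 34 & -185 & 129200
\end{array}
\]
For each of them $C(\alpha_2)=-\delta^3t_1t_2t_3$, and for $i=1,3$,
\[
C(\alpha_i)=(\alpha_i-\alpha_2)^3
-\delta(t_1+t_2+t_3)(\alpha_i-\alpha_2)^2+O(\delta^2).
\]
Down the table the sums decrease and the products increase. We can
therefore fix $\delta$ so that all the roots lie in
$(\alpha_1,\alpha_3)$ and, componentwise,
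\begin{equation}\label{eq:order}
J[C_1]<J[C_2]<J[C_3]<J[C_4].
\end{equation}

\subsection{The steady profile}

The following lemma solves \eqref{eq:edge} downwards.

\begin{lemma}\label{lem:down}
Let $C$ be a monic cubic with roots
$\alpha_1<\rho_1<\rho_2<\alpha_2<\rho_3<\alpha_3$. Let $P$ be
admissible, with roots $r^-\in(\rho_1,\rho_2)$ and $r^+>\rho_3$. Put
\[
\vt=-\frac{C(0)}{P(0)}>0,\qquad \widetilde P=\frac{C+\vt P}\vp .
\]
Then $\widetilde P$ is a monic quadratic with one root in
$(r^-,\rho_2)$ and one in $(\rho_3,r^+)$. When the map
$P\mapsto\widetilde P$ is iterated, $(r^-,r^+,\vt)$ tends to
$(\rho_2,\rho_3,\rho_1)$.
\end{lemma}

\begin{proof}
At $r^-$ and $r^+$, the polynomial $\widetilde P$ has the sign of $C$,
which is positive. At $\rho_2$ and $\rho_3$, it has the sign of $P$,
which is negative. This locates its roots. Under iteration the roots
are monotone, so they converge. In the limit $C=(\vp-\vt)P$, with
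$r^->\rho_1$, which identifies the three limits.
\end{proof}

Let $m$ and $n$ be large integers. It is convenient to label the trays
by $-m\le j\le n+m$. The reboiler is stage $-m-1$ and the condenser is
stage $n+m+1$. We denote the roots of $P_j$ by $r_j^\pm$.

\smallskip
\emph{The middle.} From now on
\[
r^-=\pt{-20},\qquad \vt_*=\pt{-19},\qquad r^+=\pt{34}.
\]
We take $P_j=(\vp-r^-)(\vp-r^+)$ for $0\le j\le n$, and $\vt_j=\vt_*$
for $1\le j\le n$. Then \eqref{eq:edge} holds with $C=C_3$ for
$0\le j<n$.

\smallskip
\emph{The lower part.} Starting from $P_0$, we define $P_j$ and
$\vt_{j+1}$ for $j=-1,\dots,-m_1$ by Lemma~\ref{lem:down} with
$C=C_2$. Since $r_j^-$ increases to $\pt{-2}$ under this iteration, we
can fix $m_1$ so that $r^-_{-m_1}>\pt{-3}$. The lemma then applies
with $C=C_1$, and we use it for all $j<-m_1$. We obtain
$r_j^-<\pt{-1}$ for all $j\le0$, and
\begin{equation}\label{eq:limlow}
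r_j^+\to\pt1,\qquad \vt_j\to\pt{-3}\qquad(j\to-\infty).
\end{equation}

\smallskip
\emph{The upper part.} Put $\rho_1=\pt{-200}$ and
$\rho_2=\pt{-19}$. For $j\ge n$ define
\[
r^+_{j+1}=r^+,\qquad \vt_{j+1}=\rho_1+\rho_2-r_j^-,\qquad
r_{j+1}^-=\frac{\rho_1\rho_2}{\vt_{j+1}} .
\]
Then \eqref{eq:edge} holds with $C=C_4$. If
$r_j^-\in(\rho_1,\rho_2)$, then $\vt_{j+1}\in(\rho_1,\rho_2)$ and
\[
r_j^-\vt_{j+1}-\rho_1\rho_2=(r_j^--\rho_1)(\rho_2-r_j^-)>0,
\]
so that $\rho_1<r_{j+1}^-<r_j^-$. Hence all the $P_j$ are admissible,
and
\begin{equation}\label{eq:limup}
r_j^-\to\pt{-200},\qquad\vt_j\to\pt{-19}\qquad(j\to+\infty).
\end{equation}

We keep the terms with $-m\le j\le n+m$, where $m>m_1$. By
\eqref{eq:flux}, a tray $-m<j<n+m$ is steady when its feed equals the
flux above it minus the flux below it. This requires a feed only on
the trays $-m_1$, $0$ and $n$, and these three feeds are positive by
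\eqref{eq:order}.

\smallskip
\emph{The condenser.} We give it the composition $y_{n+m}$, a product
rate $B'\in(0,1)$ and a reflux $1-B'$. It is then steady, and the top
tray needs the feed
\[
f_{n+m}=B'y_{n+m}-J[C_4].
\]
Along the infinite sequence above, $y_j-J[C_4]=L[C_4]x_{j+1}$ has
components bounded away from zero. So we can fix $B'$ close to $1$,
independently of $m$ and $n$, so that $f_{n+m}>0$.

\smallskip
\emph{The reboiler.} We give it a large product rate $B$, and put
$L_{-m}=1+B$. It is steady if its composition $x$ solves
$y(x)+Bx=(1+B)x_{-m}$. By the implicit function theorem there is a
solution $x_{-m-1}=x_{-m}+O(1/B)$. The bottom tray needs the feed
\[
f_{-m}=J[C_1]+Bx_{-m-1},
\]
which is positive for large $B$.

\smallskip
Summing the steady equations over the components gives
\eqref{eq:total}. We have thus built a conventional column with five
feeds, together with a steady state. We take all holdups equal to
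$L_*:=L[C_3]$.

\subsection{Reflection at the two ends}

A perturbation $e^{\lambda t}u_j$, with $\sum_iu_j^i=0$, solves the
linearized equation if and only if
\begin{equation}\label{eq:lin}
\lambda L_*u_j=W_{j-1}-W_j,\qquad W_j=y'(x_j)u_j-L_{j+1}u_{j+1}.
\end{equation}
At the two ends, the second relation is replaced by
$W_{-m-2}=-Bu_{-m-1}$ and $W_{n+m+1}=B'u_{n+m+1}$.

We identify a vector $u$ of zero sum with the affine function $u(\vp)$
such that $u^i=u(\alpha_i)/A'(\alpha_i)$. By \eqref{eq:lagrange},
$\sum_i\alpha_iu^i$ is the slope $u'$. The vector $s_jy'(x_j)u$ has
components $\alpha_iu^i-y_j^i\sum_l\alpha_lu^l$, so it corresponds to
$T_ju:=\vp u-u'P_j$. Since $u$ is affine,
\begin{equation}\label{eq:T}
(T_ju)(p)=p\,u(G_j(p)),\qquad
G_j(p):=p-\frac{P_j(p)}p=r_j^-+r_j^+-\frac{r_j^-r_j^+}p .
\end{equation}
Put $U_j=L_ju_j$. Then $y'(x_j)u_j=T_jU_j/\vt_j$ for $-m<j\le n+m$.

The equations \eqref{eq:lin} with $j\le0$ can be solved upwards from
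an arbitrary $u_{-m-1}$. They give $U_1$ and $W_0$ as linear functions
of $u_{-m-1}$, polynomial in $\lambda$. At $\lambda=0$ we have
$W_0=-Bu_{-m-1}$. So for small $\lambda$ the solutions are
parametrized by $W_0$. In the same way, since the $y'(x_j)$ are
invertible, the equations with $j\ge n+1$ can be solved downwards from
$u_{n+m+1}$, and for small $\lambda$ their solutions are parametrized
by $W_n$. We obtain relations
\begin{equation}\label{eq:Z}
U_1=Z_{\rm low}(\lambda)W_0,\qquad U_{n+1}=Z_{\rm up}(\lambda)W_n ,
\end{equation}
where the two linear maps are analytic near $\lambda=0$ and do not
depend on $n$. Set
\[
\kappa_\pm=r^\pm/\vt_*,\qquad\text{so that}\quad 0<\kappa_-<1<\kappa_+ .
\]

\begin{lemma}\label{lem:mirror}
For $m$ large, and then $B$ large, there are real numbers $\psi$ and
$\chi$ such that, for every affine function $W$,
\begin{align*}
(\kappa_+-1)\,(Z_{\rm low}(0)W)(r^+)=W(r^+)&\iff W(\psi)=0,\\
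(\kappa_--1)\,(Z_{\rm up}(0)W)(r^-)=W(r^-)&\iff W(\chi)=0 .
\end{align*}
They can be made arbitrarily close to $\pt1$ and $\pt{-200}$
respectively.
\end{lemma}

\begin{proof}
Let $\lambda=0$, and consider the lower part. All the $W_j$ are equal
to $W$. Hence $u_{-m-1}$ and $u_{-m}$ are $O(|W|/B)$, and
\[
U_{-m+1}=-W+O(|W|/B),\qquad
U_{j+1}=\frac{T_jU_j}{\vt_j}-W\quad(-m<j\le0).
\]
Define $p_1=r^+$, $\omega_1=1$ and, for $j\le0$,
\[
p_j=G_j(p_{j+1}),\qquad \omega_j=\omega_{j+1}\,p_{j+1}/\vt_j .
\]
By \eqref{eq:T},
$\omega_{j+1}U_{j+1}(p_{j+1})=\omega_jU_j(p_j)-\omega_{j+1}W(p_{j+1})$. Summing
over $j$, we find for fixed $m$
\[
\frac{W(r^+)}{\kappa_+-1}-U_1(r^+)
=\frac{W(r^+)}{\kappa_+-1}+\sum_{j=-m+1}^1\omega_jW(p_j)+O(|W|/B).
\]
To control the points and the weights, note that
\[
p_j-r_j^+=\frac{r_j^-}{p_{j+1}}\,(p_{j+1}-r_j^+).
\]
By induction $p_j\in(\alpha_2,\alpha_3)$, and the factor
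$r_j^-/p_{j+1}$ lies between $0$ and $\pt{-1}/\alpha_2<1$. With
\eqref{eq:limlow} this gives, as $j\to-\infty$,
\[
p_j\to\pt1,\qquad \omega_j/\omega_{j+1}\to\pt1/\pt{-3}>1 .
\]
So the weights are positive and their sum diverges. Since $W$ is
affine, the main term above is a positive multiple of $W(\psi_m)$,
where $\psi_m$ is the weighted mean of the evaluation points, and
$\psi_m\to\pt1$ as $m\to\infty$. A real linear form on affine
functions which is close to evaluation at $\psi_m$ is a nonzero
multiple of evaluation at a nearby point. Taking $B$ large gives the
first claim.

In the upper part all the $W_j$ are again equal to some $W$, and the
condenser gives $y'(x_{n+m})u_{n+m}=W/B'$. Thus
\[
T_jU_j=\vt_j(W+U_{j+1})\quad(n<j<n+m),\qquad
T_{n+m}U_{n+m}=\vt_{n+m}W/B' .
\]
Define $q_n=r^-$, $\omega'_n=1$ and, for $j>n$,
\[
\frac1{q_j}-\frac1{r_j^-}
=\frac{q_{j-1}}{r^+}\Big(\frac1{q_{j-1}}-\frac1{r_j^-}\Big),
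\qquad \omega'_j=\omega'_{j-1}\,\vt_j/q_j .
\]
The first relation says that $G_j(q_j)=q_{j-1}$. So \eqref{eq:T} gives
\[
\frac{W(r^-)}{1-\kappa_-}+U_{n+1}(r^-)
=\frac{W(r^-)}{1-\kappa_-}+\sum_{j=n+1}^{n+m-1}\omega'_jW(q_j)
+\frac{\omega'_{n+m}}{B'}W(q_{n+m}).
\]
By induction $q_j\in(\alpha_1,r^-]$, so the factor $q_{j-1}/r^+$ lies
between $0$ and $r^-/r^+<1$. With \eqref{eq:limup} we get
$q_j\to\pt{-200}$ and
$\omega'_j/\omega'_{j-1}\to\pt{-19}/\pt{-200}>1$. The right-hand side
is therefore a positive multiple of $W(\chi)$, where
$\chi\to\pt{-200}$ as $m\to\infty$.
\end{proof}

At $\psi=\pt1$ and $\chi=\pt{-200}$, the number \eqref{eq:gain} equals
\[
\frac{(34-1)(-20+200)}{(-20-1)(34+200)}=-\frac{110}{91}.
\]
We fix $m$ and $B$ so that $g<-1$. Only $n$ remains free.

\subsection{The eigenvalues}

It remains to impose \eqref{eq:lin} for $1\le j\le n$. We evaluate
these equations at $r^+$ and $r^-$, which are the fixed points of
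$G_j$. They decouple into
\[
\begin{pmatrix}U_{j+1}(r^\pm)\\ W_j(r^\pm)\end{pmatrix}
=\begin{pmatrix}\kappa_\pm+\lambda&-1\\-\lambda&1\end{pmatrix}
\begin{pmatrix}U_j(r^\pm)\\ W_{j-1}(r^\pm)\end{pmatrix}.
\]
For small $\lambda$ this matrix has the simple eigenvalues
\[
\mu_\pm=1-\frac\lambda{\kappa_\pm-1}+O(\lambda^2),\qquad
\nu_\pm=\kappa_\pm+O(\lambda).
\]
The corresponding left eigenvectors can be chosen analytic in
$\lambda$, with
\[
a_\pm=(0,1)+O(\lambda),\qquad b_\pm=(\kappa_\pm-1,-1)+O(\lambda).
\]
Let $X_\pm=(U_1(r^\pm),W_0(r^\pm))^{\mathsf T}$ and
$Y_\pm=(U_{n+1}(r^\pm),W_n(r^\pm))^{\mathsf T}$. These boundary values
are joined by a solution of the recursion if and only if
\begin{equation}\label{eq:four}
a_\pm Y_\pm=\mu_\pm^n\,a_\pm X_\pm,\qquad
b_+X_+=\nu_+^{-n}\,b_+Y_+,\qquad
b_-Y_-=\nu_-^n\,b_-X_- .
\end{equation}
In view of \eqref{eq:Z}, this is a system of four linear equations for
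$(W_0,W_n)\in\mathbb C^4$. If it has a nonzero solution, then
$\lambda$ is an eigenvalue of the steady state.

Put $\lambda=z/n$, and let $\Delta_n(z)$ be the determinant of
\eqref{eq:four}. It is holomorphic on any given disc when $n$ is
large. As $n\to\infty$, locally uniformly in $z$,
\[
\mu_\pm^n\to e^{-z/(\kappa_\pm-1)},\qquad \nu_+^{-n}\to0,\qquad\nu_-^n\to0 .
\]
So $\Delta_n$ converges locally uniformly to an entire function
$\Delta$. By Lemma~\ref{lem:mirror}, the limiting system is equivalent
to
\[
W_n(r^\pm)=e^{-z/(\kappa_\pm-1)}W_0(r^\pm),\qquad
W_0(\psi)=0,\qquad W_n(\chi)=0 .
\]
The last two equations make $W_0$ a multiple of $\vp-\psi$, and $W_n$
a multiple of $\vp-\chi$. The first two then show that $\Delta(z)=0$
exactly when
\[
e^{\tau z}=g,\qquad \tau:=\frac1{\kappa_+-1}+\frac1{1-\kappa_-}>0 .
\]
Since $g<-1$, the zeros of $\Delta$ are the points
\[
z_l=\frac{\log|g|+(2l+1)\pi\mathrm i}\tau,\qquad l\in\mathbb Z,
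\]
and they all have positive real part. Choose disjoint discs around
$z_1,\dots,z_k$ in the right half-plane. By Hurwitz's theorem,
$\Delta_n$ vanishes in each of them when $n$ is large. This gives $k$
distinct eigenvalues of positive real part. \qed

\section{Proof of Theorem~\ref{thm:unique}}\label{sec:unique}

Let $\cP$ be the set of $2\times2$ matrices with nonnegative entries
and positive determinant. It is stable under products and under
multiplication by positive numbers. If $X\in\cP$ and $t\ge0$, then
\begin{equation}\label{eq:closure}
X+t\in\cP,\qquad
(X^{-1}+t)^{-1}=\frac{X+t\det X}{1+t\operatorname{tr}X+t^2\det X}\in\cP,
\end{equation}
where scalars stand for multiples of the identity.

Consider a steady state. We use $(u^1,u^2)$ as coordinates on vectors
of zero sum. Then $K_j:=y'(x_j)$ has the entries
\[
(K_j)_{il}=\frac{\alpha_i\delta_{il}+y_j^i(\alpha_3-\alpha_l)}{s_j},
\qquad i,l\in\{1,2\}.
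\]
This is a positive diagonal matrix plus a nonnegative matrix of rank
one, so $K_j\in\cP$.

Let $\lambda\ge0$, and suppose that for all $j$
\begin{multline}\label{eq:eig}
(\lambda M_j+L_j+B_j)u_j+(V_j+D_j)K_ju_j\\
=L_{j+1}u_{j+1}+V_{j-1}K_{j-1}u_{j-1}.
\end{multline}
We claim that there are $X_j\in\cP$ with
\[
(\lambda M_j+L_j+B_j)u_j-V_{j-1}K_{j-1}u_{j-1}=X_j^{-1}u_j .
\]
For $j=1$ take $X_1=(\lambda M_1+B_1)^{-1}$. Assume the claim for $j$,
and put $R_j=((K_jX_j)^{-1}+D_j)^{-1}$, which lies in $\cP$ by
\eqref{eq:closure}. Then \eqref{eq:eig} becomes
\begin{equation}\label{eq:elim}
(R_j^{-1}+V_j)K_ju_j=L_{j+1}u_{j+1}.
\end{equation}
If $j<N$, it follows that
\[
L_{j+1}u_{j+1}-V_jK_ju_j=L_{j+1}(1+V_jR_j)^{-1}u_{j+1}.
\]
So the claim holds for $j+1$ with
\[
X_{j+1}=\big(L_{j+1}(1+V_jR_j)^{-1}+\lambda M_{j+1}+B_{j+1}\big)^{-1},
\]
which lies in $\cP$ by \eqref{eq:closure}. The matrices on the left of
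\eqref{eq:elim} are invertible, and $L_{N+1}=0$. Hence $u_N=0$, and
then $u_j=0$ for all $j$. So there is no eigenvalue in $[0,\infty)$.

Let $-\Phi(x)$ be the right-hand side of \eqref{eq:col}. The real
eigenvalues of $M^{-1}\Phi'$ at a steady state are positive, and the
others come in conjugate pairs. Thus $\det\Phi'>0$ at every steady
state, and the number of steady states is the Brouwer degree of $\Phi$
on the interior of $\Sigma^N$.

To compute this degree, replace $y(x)$ by $(1-\sigma)x+\sigma y(x)$,
with $0\le\sigma\le1$. By Remark~\ref{rem:M}, no zero lies on the
boundary during this homotopy. At $\sigma=0$ the map is
$(\cA x^i-f^i)_i$, where $\cA$ is a constant matrix of the type
described in that remark, so $\det\cA>0$. Its zero $x^i=\cA^{-1}f^i$
is positive, and it belongs to $\Sigma^N$ by \eqref{eq:total}. The
degree is therefore $1$. \qed

\section{Proof of Theorem~\ref{thm:periodic}}\label{sec:periodic}

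We use the following form of the Hopf bifurcation theorem, which needs
no simplicity or transversality assumption. It is due to Chow,
Mallet-Paret and Yorke \cite{CMY}; see also Ize \cite{Ize}.

\begin{theorem}[\cite{CMY,Ize}]\label{thm:hopf}
Let $x(\sigma)$ be a smooth curve of equilibria of a smooth
one-parameter family of vector fields. Assume that the linearization
is invertible at $\sigma_0$, and has no eigenvalue on the imaginary
axis for small $|\sigma-\sigma_0|\ne0$. Assume that the number of
eigenvalues of positive real part, counted with multiplicity, is
different on the two sides of $\sigma_0$. Then every neighborhood of
$(x(\sigma_0),\sigma_0)$ contains a nonconstant periodic orbit.
\end{theorem}

Take a column given by Theorem~\ref{thm:unstable} for the volatilities
$\alpha_1,\alpha_2,\alpha_3$, and view its feeds $f_j$ as vectors of
$\mathbb R^c$. Keep its flows and holdups, and replace the feeds by
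\[
f_j(\sigma,\varepsilon)
=(1-\varepsilon)\big(\sigma f_j+(1-\sigma)F_je_1\big)
+\frac{\varepsilon F_j}c\,(1,\dots,1),\qquad 0\le\sigma\le1,
\]
where $e_1=(1,0,\dots,0)$. This preserves \eqref{eq:total}.

First let $\varepsilon=0$, so that some components may not be fed. By
Remark~\ref{rem:M}, such a component vanishes at any steady
state. Its perturbation obeys the closed equation
$M\dot u^i=-\cA_{\alpha_i}u^i$, whose eigenvalues have negative real
part. The linearization is thus block triangular. Together with
Theorem~\ref{thm:unique}, this shows that for $\sigma>0$ there is
exactly one steady state $x(\sigma)$, and that its linearization is
invertible. For $\sigma=0$ the only steady state is $x_j=e_1$, and all
its eigenvalues have negative real part. For $\sigma=1$ some
eigenvalue has positive real part. By uniqueness and compactness,
$x(\sigma)$ is continuous on $[0,1]$.

Now fix a small $\varepsilon>0$. All components are fed. The implicit
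function theorem gives a curve of steady states, analytic in
$\sigma\in[0,1]$, with invertible linearization. It lies in the
interior of $\Sigma^N$, because $x^i=\cA_{\alpha_i}^{-1}f^i>0$. All
eigenvalues still have negative real part at $\sigma=0$, and some
eigenvalue still has positive real part at $\sigma=1$. This proves the
first assertion.

Let $\lambda_l(\sigma)$ be the eigenvalues along this curve. The
product $\prod_{l\le l'}(\lambda_l+\lambda_{l'})$ is analytic in
$\sigma$ and is nonzero at $\sigma=0$. Hence the imaginary axis
contains an eigenvalue for only finitely many $\sigma$. The number of
eigenvalues of positive real part is zero near $\sigma=0$ and positive
near $\sigma=1$. It must therefore change across one of these
exceptional values $\sigma_0\in(0,1)$. Theorem~\ref{thm:hopf} gives a
nonconstant periodic solution close to the steady state, and hence in
the interior of $\Sigma^N$. \qed

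\section{Proof of Theorem~\ref{thm:entropy}}\label{sec:entropy}

Let $V$ be the common vapor flow. By \eqref{eq:total}, the liquid
flows $L_2,\dots,L_N$ have a common value $L$. Fix a steady state
$x^*$. The net flux
\[
d=Vy_j^*-Lx_{j+1}^*
\]
does not depend on $j$. If the feed enters at the bottom, then
$d=B_Nx_N^*+D_Ny_N^*$. If it enters at the top, then
$d=-B_1x_1^*-D_1y_1^*$. In both cases the $d^i$ are nonzero and have
the same sign. We shall pass to variables in which this flux vanishes.

\subsection{Underwood's variables}

Put $w_j(\vp)=\sum_i\alpha_ix_j^i/(\alpha_i-\vp)$. From the identity
\[
\sum_i\frac{\alpha_iy_j^i}{\alpha_i-\vp}=1+\frac{\vp\,w_j(\vp)}{s_j}
\]
and \eqref{eq:col}, we get
\begin{equation}\label{eq:w}
M\dot w(\vp)=-\cA_\vp w(\vp)+b(\vp),
\end{equation}
where
\[
b_j(\vp)=V_{j-1}-V_j-D_j+\sum_i\frac{\alpha_if_j^i}{\alpha_i-\vp}.
\]
The same identity gives, for $1\le j<N$,
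\begin{equation}\label{eq:Gamma}
\Gamma(\vp):=\sum_i\frac{\alpha_id^i}{\alpha_i-\vp}-V
=\frac{V\vp\,w_j^*(\vp)}{s_j^*}-Lw_{j+1}^*(\vp).
\end{equation}
The derivative $\Gamma'$ has the sign of $d$, and $\Gamma(0)=-L$,
$\Gamma(\infty)=-V$. So $\Gamma$ has one zero in each interval
$(\alpha_i,\alpha_{i+1})$. It has one more, in $(0,\alpha_1)$ if $d>0$
and in $(\alpha_c,\infty)$ if $d<0$. These $c$ simple positive zeros
$\vp_1,\dots,\vp_c$ are all its zeros. Define
\[
\xi_j^k=\frac{L\,w_j(\vp_k)}{\vp_k\Gamma'(\vp_k)},\qquad
\eta_j^k=\frac{V\vp_k}{Ls_j}\,\xi_j^k .
\]
The linear map $x_j\mapsto\xi_j$ is injective, because the numerator
of $w_j$ has degree at most $c-1$. We have $w_j(0)=1$, and
$w_j(\vp)\sim-s_j/\vp$ at infinity. The residue theorem, applied to
$w_j/(\vp\Gamma)$ and to $w_j/\Gamma$, therefore gives
\begin{equation}\label{eq:sums}
\sum_k\xi_j^k=1,\qquad \sum_k\vp_k\xi_j^k=\frac{Ls_j}V .
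\end{equation}
In particular $\eta_j^k=\vp_k\xi_j^k/\sum_l\vp_l\xi_j^l$, and
$\sum_k\eta_j^k=1$.

Let $h_j^k=Lb_j(\vp_k)/(\vp_k\Gamma'(\vp_k))$ and
$\widetilde D_j=D_jL/V$. Equation \eqref{eq:w} becomes
\begin{equation}\label{eq:xi}
M_j\dot\xi_j=E_{j-1}-E_j-B_j\xi_j-\widetilde D_j\eta_j+h_j,
\end{equation}
where $E_j=L(\eta_j-\xi_{j+1})$ for $1\le j<N$, and $E_0=E_N=0$. By
\eqref{eq:Gamma}, all the $E_j$ vanish at the steady state. Hence
\begin{equation}\label{eq:balance}
\eta_j^*=\xi_{j+1}^*,\qquad h_j=B_j\xi_j^*+\widetilde D_j\eta_j^* .
\end{equation}

\subsection{Positivity}

Let $e$ be the end stage which has no feed. Then $b_e=L+B_N>0$ if
$e=N$, and $b_e=-V-D_1<0$ if $e=1$. In both cases $b_e$ has the sign
of $\Gamma'$, so $h_e^k>0$. The numbers $\xi_j^k$ and $\eta_j^k$
always have the same sign. So \eqref{eq:balance} shows first that
$\xi_e^*>0$, then that $\xi_j^*>0$ for all $j$, and finally that
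$h\ge0$.

Along any solution, $M\dot\xi^k=-\cA_{\vp_k}\xi^k+h^k$, where the
matrix depends on time through $s_j(t)\in[\alpha_1,\alpha_c]$. Its
rates are bounded above and below. Hence the propagator of the
homogeneous equation is nonnegative, and its entries are bounded away
from zero over time intervals of length between $1/2$ and $1$. Since
$B_1>0$, it contracts the norm $\sum_jM_j|u_j|$ by a fixed factor in
unit time.

In Duhamel's formula, the initial term therefore decays
exponentially, while the source term is bounded away from zero for
$t\ge1$. So there is a time $t_0$, the same for all solutions, after
which all the $\xi_j^k$ are positive. By \eqref{eq:sums}, $\xi_j$ and
$\eta_j$ are then probability vectors.

\subsection{The relative entropy}

For $t\ge t_0$ let
\[
H=\sum_jM_j\sum_k\xi_j^k\log\frac{\xi_j^k}{\xi_j^{*k}} .
\]
Since $\sum_k\dot\xi_j^k=0$, we have
$\dot H=\sum_jM_j\dot\xi_j\cdot\log(\xi_j/\xi_j^*)$. The vectors
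$\log(\xi_j/\xi_j^*)$ and $\log(\eta_j/\eta_j^*)$ differ by a multiple
of $(1,\dots,1)$. They can thus be exchanged in a scalar product with
a vector of zero sum. By \eqref{eq:balance},
\[
E_j\cdot\Big(\log\frac{\xi_{j+1}}{\xi_{j+1}^*}-\log\frac{\xi_j}{\xi_j^*}\Big)
=L(\eta_j-\xi_{j+1})\cdot\log\frac{\xi_{j+1}}{\eta_j}.
\]
Write $\cI(p,q)=\sum_k(p^k-q^k)\log(p^k/q^k)$. From \eqref{eq:xi} and
\eqref{eq:balance} we obtain
\[
\dot H=-L\sum_{j<N}\cI(\eta_j,\xi_{j+1})
-\sum_jB_j\,\cI(\xi_j,\xi_j^*)
-\sum_j\widetilde D_j\,\cI(\eta_j,\eta_j^*).
\]
For positive probability vectors, $\cI(p,q)\ge|p-q|^2$. Hence
\[
-\dot H\ge B_1|\xi_1-\xi_1^*|^2+L\sum_{j<N}|\xi_{j+1}-\eta_j|^2 .
\]
The map $\xi_j\mapsto\eta_j$ is Lipschitz on the simplex, say with
constant $\Lambda$. By \eqref{eq:balance},
\[
|\xi_{j+1}-\xi_{j+1}^*|\le|\xi_{j+1}-\eta_j|+\Lambda|\xi_j-\xi_j^*| .
\]
By induction on $j$, $-\dot H$ is at least a positive constant times
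$|\xi-\xi^*|^2$. Finally, Pinsker's inequality and $\log z\le z-1$
give
\[
\frac12\sum_jM_j|\xi_j-\xi_j^*|^2\le H
\le\sum_{j,k}M_j\frac{(\xi_j^k-\xi_j^{*k})^2}{\xi_j^{*k}} .
\]
So $\dot H\le-2\gamma H$ for some $\gamma>0$, and $\xi(t)$ tends to
$\xi^*$ at rate $\gamma$. Since $x\mapsto\xi$ is linear and injective,
the same holds for $x(t)$. Applying this to a second steady state
shows that $x^*$ is unique. \qed

\begin{remark}
When the feed enters on an intermediate tray, the two sections of the
column have different fluxes $d$, and hence different variables
$\xi$. The two entropies do not agree on the feed tray, and this is
where the argument stops.
\end{remark}

\end{document}
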